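\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEMME}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{On some Transport and Logarithmic Sobolev Inequalities for the Euler Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler scheme of a non degenerate or kinetic diffusion with bounded measurable drift and a uniformly elliptic diffusion matrix that is H\"older continuous in space. We prove that its law at a fixed time satisfies Talagrand's quadratic transport inequality, uniformly in the time step. Every Lipschitz function of a Monte Carlo sample therefore has Gaussian concentration, with no systematic bias and with the optimal leading constant. In the non degenerate case we also obtain the Gaussian isoperimetric and logarithmic Sobolev inequalities, in every dimension, when the diffusion matrix has bounded variation in time. We finally show that these last inequalities can fail to be uniform under any modulus of continuity in time that is weaker than Lipschitz.
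\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Consider in $\R^d$ the equation
\begin{equation}\label{SDE}
dX_t=\bigl(\cA X_t+Bb(t,X_t)\bigr)dt+B\sigma(t,X_t)\,dW_t,\qquad X_0=x,
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion, and $b,\sigma$ are Borel functions with values in $\R^{d'}$ and $\R^{d'\times d'}$. We treat two cases.
\begin{itemize}
\item[(a)] The non degenerate case: $d=d'$, $\cA=0$, $B=I$.
\item[(b)] The kinetic (or Asian option) case: $d=2d'$, $\cA=\begin{pmatrix}0&0\\ I&0\end{pmatrix}$, $B=\begin{pmatrix}I\\0\end{pmatrix}$.
\end{itemize}
Fix $T>0$ and $N\ge1$. Put $\Delta=T/N$, $t_k=k\Delta$, and $\phi(t)=t_k$ on $[t_k,t_{k+1})$. The scheme is
\begin{equation}\label{EUL}
X^\Delta_t=x+\int_0^t\Bigl(\cA X^\Delta_s+Bb\bigl(\phi(s),X^\Delta_{\phi(s)}\bigr)\Bigr)ds+\int_0^tB\sigma\bigl(\phi(s),X^\Delta_{\phi(s)}\bigr)dW_s .
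\end{equation}
Let $\mu$ be the law of $X^\Delta_T$ and let $Y^1,\dots,Y^M$ be independent with law $\mu$. The Monte Carlo error for a function $f$ is
\[
E_{MC}(M,\Delta)=\frac1M\sum_{i=1}^Mf(Y^i)-\mu(f).
\]

Lemaire and Menozzi \cite{LM} studied this error when $b$ is bounded and $a=\sigma\sigma^*$ is uniformly elliptic and H\"older continuous in space. They established two-sided Gaussian bounds for the density of the scheme and deduced that, for $1$-Lipschitz $f$,
\begin{equation}\label{OLD}
\P\bigl[|E_{MC}(M,\Delta)|\ge r+\delta\bigr]\le2\exp(-Mr^2/\alpha),\qquad r>0.
\end{equation}
Here $\alpha$ and the bias $\delta$ depend neither on $\Delta$ nor on $M$. They also gave a lower bound, which involves a similar shift. Their argument is a substitute for a logarithmic Sobolev inequality. Malrieu and Talay \cite{MT} had proved such an inequality for a constant diffusion matrix, as well as a Poincar\'e inequality for regular coefficients. The logarithmic Sobolev inequality for non constant $a$ in dimension at least two is singled out in \cite{LM} as a difficult problem.

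The bias in \eqref{OLD} was removed by Frikha and Menozzi \cite{FM} for Lipschitz coefficients and bounded, possibly degenerate, $\sigma$. Fathi and Frikha \cite{FF} extended this to unbounded $\sigma$ by means of $W_1$ transport inequalities. Under the assumptions of \cite{LM} the bias can also be removed, at the price of a larger $\alpha$, because Gaussian tails imply a $W_1$ transport inequality \cite{DGW,BV}. These arguments apply to empirical means, but not to a general statistic that is Lipschitz for the Euclidean norm of $(\R^d)^M$. Gaussian concentration of all such statistics, uniformly in $M$, is equivalent to Talagrand's quadratic transport inequality \cite{Ta,Go}. That inequality is known, even on path space, when two copies of the process can be kept close by a coupling. We refer to \cite{DGW,BB} for Lipschitz coefficients and transition kernels, and to Bahlali, Mouchtabih and Tangpi \cite{BMT} for diffusions with a measurable drift and a Sobolev diffusion coefficient. Such couplings do not cover a merely H\"older continuous $a$.

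In this work we first prove the quadratic transport inequality for $\mu$, uniformly in $\Delta$, in both cases and under exactly the assumptions of \cite{LM}. It extends \eqref{OLD} to all Lipschitz statistics, with the best possible $\alpha$ and with $\delta$ replaced by a term that vanishes with $r$. We then turn to the logarithmic Sobolev inequality. In case (a) we prove it, together with the stronger Gaussian isoperimetric inequality, as soon as $a$ has bounded variation in time. This covers all time homogeneous $a$, and the drift remains only bounded and measurable. The additional hypothesis cannot be dropped: among moduli of continuity in time, the Lipschitz one is the exact threshold.

The transport inequality is obtained by stopping a density martingale, which reduces it to a Poincar\'e inequality. For isoperimetry, the main point is that the scheme, conditioned to end at a distant point, does not slow down just before the final time. We show this by inserting extra time steps into its trajectories. The closest work we know of is that of Baudoin and Yang \cite{BY}. They obtain logarithmic Sobolev and Bobkov inequalities, without curvature assumptions, for symmetric heat kernels satisfying a differential Li--Yau inequality. One of their main steps is a lower bound for $\partial_t\log p_t$ far from the diagonal, and Lemma \ref{INSERT} below plays the same role. Symmetry, time homogeneity and gradient bounds are not available in our setting.

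Section \ref{ASS} fixes the assumptions and Section \ref{RES} contains the statements. The concentration bounds are proved in Section \ref{CONC} and the isoperimetric inequality in Section \ref{ISO}. The counterexamples are built in Section \ref{CEX}.

\subsection{Assumptions and Notations}\label{ASS}
The two following assumptions are always in force.
\begin{trivlist}
\item[]\A{UE} There is $\lambda_0\ge1$ such that $\lambda_0^{-1}I\le a(t,y)\le\lambda_0I$ for all $(t,y)$.
\item[]\A{SB} There are $L_0>0$ and $\eta\in(0,1]$ such that $|b(t,y)|\le L_0$ and $\|a(t,y)-a(t,y')\|\le L_0|y-y'|^\eta$ for all $t,y,y'$.
\end{trivlist}
For isoperimetry we add a third one, which holds whenever $a$ is uniformly Lipschitz in time.
\begin{trivlist}
\item[]\A{BV} There is $V_0$ such that $\sum_k\sup_y\|a(u_{k+1},y)-a(u_k,y)\|\le V_0$ for every subdivision $(u_k)$ of $[0,T]$.
\end{trivlist}
The lower bound uses the growth condition of \cite{LM} on the function $f$.
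\begin{trivlist}
\item[]\A{G} There are $\rho_0,\beta>0$ and a set $S\subset S^{d-1}$ of positive measure (non empty if $d=1$) such that $f(\rho s)-f(\rho_0s)\ge\beta(\rho-\rho_0)$ for all $s\in S$ and $\rho\ge\rho_0$.
\end{trivlist}

Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\lambda_0,L_0,\eta,d$, on an upper bound for $T$, and on $V_0$ when \A{BV} is assumed. They do not depend on $N$, $M$ or $x$.

We write $X_k$ for $X^\Delta_{t_k}$. The transition kernel from $t_i$ to $t_j$ is $P_{i,j}$, and $p_{i,j}(u,v)$ is its density, defined at every point by composing the Gaussian one-step densities. Set
\[
Q_s=\int_0^se^{r\cA}BB^*e^{r\cA^*}dr,\qquad G^\theta_s(u,\cdot)=\cN\bigl(e^{s\cA}u,\theta Q_s\bigr),\qquad |z|_T=|Q_T^{-1/2}z| .
\]
Let $\Lambda_T$ be the largest eigenvalue of $Q_T$, so that $|z|\le\sqrt{\Lambda_T}\,|z|_T$. In case (a), $Q_s=sI$ and $\Lambda_T=T$. In case (b),
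\[
\Lambda_T=\tfrac T2\Bigl(1+\tfrac{T^2}3+\sqrt{1+\tfrac{T^2}3+\tfrac{T^4}9}\Bigr).
\]
We equip $(\R^d)^M$ with the norm $(\sum_i|z_i|_T^2)^{1/2}$ and denote by $W_2$ the associated quadratic Wasserstein distance. Relative entropy is written $H(\cdot|\cdot)$, and $\Ent_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g)$. Finally $\cB(R)$ is the Euclidean ball of radius $R$ centered at $0$.

\section{Results}\label{RES}

We rely on the following density estimates. The first is \cite[Theorem 2.1]{LM}. The second is obtained by summing the parametrix series of \cite[Proposition 4.1 and Lemma 4.1]{LM}.

\begin{THMA}[Lemaire and Menozzi]
There are $C_0\ge1$ and $0<\kappa\le\frac12\wedge\lambda_0^{-1}$ such that, for $0\le i<j\le N$ and $s=t_j-t_i$,
\begin{equation}\label{AR}
C_0^{-1}G^\kappa_s(u,\cdot)\le P_{i,j}(u,\cdot)\le C_0\,G^{1/\kappa}_s(u,\cdot),
\end{equation}
the inequalities holding pointwise for the densities. In case (a), if $\tilde p_{i,j}(u,v)$ is the density at $v$ of $\cN\bigl(u+\Delta\sum_{k=i}^{j-1}b(t_k,v),\ \Delta\sum_{k=i}^{j-1}a(t_k,v)\bigr)$, then
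\begin{equation}\label{PAR}
|p_{i,j}(u,v)-\tilde p_{i,j}(u,v)|\le Cs^{(\eta-d)/2}.
\end{equation}
\end{THMA}

Our first result holds in both cases and needs no regularity in time.

\begin{THM}[Gaussian concentration without bias]\label{MTHM}
Assume \A{UE}, \A{SB}. There is a constant $K$, depending only on $\lambda_0,L_0,\eta,d$ and an upper bound for $T$, such that the following holds for all $N,M\ge1$, $x\in\R^d$ and $r>0$.

\textup{(i)} For every probability $\nu$ on $(\R^d)^M$, with $H=H(\nu|\mu^{\otimes M})$,
\begin{equation}\label{T2}
W_2(\nu,\mu^{\otimes M})\le\sqrt{2\lambda_0H}+K\sqrt{H\wedge M}.
\end{equation}

\textup{(ii)} If $F=F(Y^1,\dots,Y^M)$ is $1$-Lipschitz for the norm $(\sum_i|z_i|_T^2)^{1/2}$, then
\begin{equation}\label{DF}
\P\Bigl[|F-\E F|\ge r+K\bigl(r\wedge\sqrt M\bigr)\Bigr]\le2\exp\Bigl(-\frac{r^2}{2\lambda_0}\Bigr).
\end{equation}

\textup{(iii)} If $f$ is $1$-Lipschitz for the Euclidean norm and $\alpha(T)=2\lambda_0\Lambda_T$, then
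\begin{equation}\label{MC}
\P\Bigl[|E_{MC}(M,\Delta)|\ge r+K\bigl(r\wedge\sqrt{\Lambda_T}\bigr)\Bigr]\le2\exp\Bigl(-\frac{Mr^2}{\alpha(T)}\Bigr).
\end{equation}
\end{THM}

Thus \eqref{MC} gives confidence intervals of length $O(M^{-1/2})$. Part (ii) gives the same rate, around their means, for nonlinear statistics such as the empirical standard deviation of $f$, or the quadratic Wasserstein distance between $\mu$ and the empirical measure.

\begin{REM}
The constant $\alpha(T)$ is optimal, even if a fixed bias is allowed as in \eqref{OLD}: take $a=\lambda_0I$, $b=0$ and $f$ linear. One cannot take $K=0$ either. Indeed, for $d=1$, $a=1$, $b(y)=L_0\,\mathrm{sgn}(y)$, $x=0$ and $N\ge2$, the variance of $\mu$ exceeds $T$, and \eqref{MC} with $K=0$ would contradict the central limit theorem.
\end{REM}

\begin{REM}
H\"older continuity in space cannot be replaced by uniform continuity. Fabes and Kenig \cite{FK} constructed, for $d=1$, a uniformly continuous and uniformly elliptic $a(t,y)$ for which the law of the diffusion at a fixed time is singular. A singular law on $\R$ with positive variance satisfies no Poincar\'e inequality. But \eqref{T2} implies a Poincar\'e inequality \cite{OV}, which would pass to the limit as $N\to\infty$.
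\end{REM}

The matching lower bound is elementary. It holds without shift and down to $r=0$, but its constants are not explicit.

\begin{PROP}[Lower bound]\label{LOW}
Assume \A{UE}, \A{SB}, and let $f$ be $1$-Lipschitz and satisfy \A{G}. There are $c,C>0$, depending also on $T,x,\rho_0,\beta,S$, such that for all $N,M\ge1$ and $r\ge0$,
\[
\P\bigl[E_{MC}(M,\Delta)\ge r\bigr]\ge c\exp(-CMr^2).
\]
\end{PROP}

For a Borel set $A$, let $A^r$ be its open Euclidean $r$-neighborhood and put
\[
\mu^+(A)=\liminf_{r\downarrow0}\frac{\mu(A^r)-\mu(A)}r .
\]
Let $\mathcal I=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function.

\begin{THM}[Gaussian isoperimetry and logarithmic Sobolev inequality]\label{LSI}
In case (a), assume \A{UE}, \A{SB}, \A{BV}. There is $C$ such that, for all $N\ge1$, $x\in\R^d$, all Borel sets $A$ and all Lipschitz functions $f$,
\begin{equation}\label{GI}
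\mu^+(A)\ge\frac{\mathcal I(\mu(A))}{\sqrt{CT}},\qquad\qquad \Ent_\mu(f^2)\le2CT\int|\nabla f|^2d\mu .
\end{equation}
\end{THM}

Both inequalities extend to $\mu^{\otimes M}$ with the same constants \cite{BM}. The second one also passes to any weak limit of $\mu$ as $N\to\infty$, hence to the law of $X_T$ whenever the scheme converges.

Let $\alpha_{LS}(\mu)$ be the best constant $\alpha$ in $\Ent_\mu(f^2)\le\alpha\int|\nabla f|^2d\mu$. By a modulus we mean a continuous, concave, non decreasing $\omega:\R_+\to\R_+$ with $\omega(0)=0$. Either $\omega(t)/t$ is bounded, and then a time modulus $\omega$ implies \A{BV}, or $\omega(t)/t\to\infty$ as $t\downarrow0$. The next result deals with the second alternative.

\begin{THM}[The Lipschitz threshold]\label{SHARP}
Let $T=1$ and $b=0$.

\textup{(i)} In case (a) with $d=1$ and $x=0$, let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\downarrow0$. There is a coefficient $a$ with values in $[1/5,1]$, with bounded space derivatives of all orders, such that
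\[
\sup_y|a(t,y)-a(s,y)|\le\omega(|t-s|)\qquad\text{and}\qquad\sup_{N\ge1}\alpha_{LS}(\mu)=+\infty .
\]

\textup{(ii)} In case (b) with $d=2$, there is an absolute constant $L_0$ such that $\alpha_{LS}(\mu)$ is unbounded when $N$, $x$ and $a$ vary, even if $a$ is smooth, independent of time, $L_0$-Lipschitz and takes its values in $[1/5,1]$.
\end{THM}

In particular, Theorem \ref{MTHM} cannot be deduced from a uniform logarithmic Sobolev inequality, even for coefficients that are smooth in space and $1/2$-H\"older in time. That the transport inequality is in general strictly weaker than the logarithmic Sobolev one was first shown by Cattiaux and Guillin \cite{CG}.

\smallskip
\emph{Scaling.} Let $D_s=s^{1/2}I$ in case (a) and $D_s=\mathrm{diag}(s^{1/2}I,s^{3/2}I)$ in case (b). Then $Q_{sr}=D_sQ_rD_s$. The process $D_T^{-1}X^\Delta_{tT}$ is a scheme of the same type on $[0,1]$, with the same $\lambda_0,\eta,V_0$ and with $L_0$ replaced by $L_0(1\vee T)^{3/2}$. It is therefore enough to prove \eqref{T2} and \eqref{GI} for $T=1$.

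\section{Transport inequality and non asymptotic Monte Carlo bounds}\label{CONC}

In Sections \ref{SPOINC} and \ref{SUP} we take $T=1$. For $s>0$, the matrices $\Pi_r=Q_s^{-1/2}e^{r\cA}B$ satisfy $\int_0^s\Pi_r\Pi_r^*dr=I$. Hence
\begin{equation}\label{CONTR}
\Bigl|Q_s^{-1/2}\int_0^se^{r\cA}B\varphi_r\,dr\Bigr|\le\|\varphi\|_{L^2(0,s)}.
\end{equation}

\subsection{A Poincar\'e inequality}\label{SPOINC}

\begin{LEMME}\label{AVG}
Let $f$ be Lipschitz, $s_k=1-t_k$ and $f_k=G^{\kappa/2}_{s_k}f$, with $f_N=f$. For $\gamma\in\{1,2\}$ and $0\le k<N$,
\begin{equation}\label{AVGEQ}
\|f(X_N)-f_k(X_k)\|_{L^\gamma(\P)}\le C\sqrt{s_k}\,\|\nabla f\|_{L^\gamma(\mu)}.
\end{equation}
In particular, taking $k=0$ and $\gamma=2$, $\mu$ satisfies a Poincar\'e inequality with constant $C$.
\end{LEMME}

\begin{proof}
By continuity and scaling there is $\eps\in(0,1)$ such that $Q_s-Q_{s'}\le\frac{\kappa^2}4Q_s$ whenever $(1-\eps)s\le s'\le s$. Fix $k<N$ and $u\in\R^d$. Write $s=s_k$ and
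\[
l=k+\max\bigl(1,\lfloor\eps(N-k)\rfloor\bigr),\qquad \Gamma=P_{k,k+1}G^\kappa_{s_{k+1}}(u,\cdot).
\]
The measure $\Gamma$ is Gaussian, with covariance between $\kappa Q_s$ and $\kappa^{-1}Q_s$. By \eqref{CONTR}, its mean $z$ satisfies $|Q_s^{-1/2}(z-e^{s\cA}u)|\le L_0$. Comparing densities, we get
\begin{equation}\label{DOM0}
\cN(e^{s\cA}u,\Sigma)\le C\,\Gamma\qquad\text{whenever}\qquad\tfrac\kappa2Q_s\le\Sigma\le\tfrac{3\kappa}4Q_s .
\end{equation}
We claim that
\begin{equation}\label{DOM}
G^{\kappa/2}_s(u,\cdot)\le C\,\Gamma,\qquad P_{k,l}G^{\kappa/2}_{s_l}(u,\cdot)\le C\,\Gamma,\qquad\Gamma\le C_0P_{k,N}(u,\cdot).
\end{equation}
The first bound is a case of \eqref{DOM0}, and the third follows from \eqref{AR}. For the second, suppose first that $l=k+1$. The measure on the left is then Gaussian, with the same mean as $\Gamma$ and a covariance between one half of that of $\Gamma$ and that of $\Gamma$. It is thus at most $2^{d/2}\Gamma$. If $l>k+1$, then $s_l\ge(1-\eps)s$. By \eqref{AR} the measure is at most $C_0\,\cN(e^{s\cA}u,\Sigma)$ with $\Sigma=\kappa^{-1}(Q_s-Q_{s_l})+\frac\kappa2Q_{s_l}$, and \eqref{DOM0} applies.

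We now use Jensen's inequality, \eqref{DOM}, the Gaussian $L^\gamma$ Poincar\'e inequality and $Q_s\le CsI$:
\begin{align*}
\E\bigl[|f_l(X_l)-f_k(u)|^\gamma\,\big|\,X_k=u\bigr]&\le2\bigl(P_{k,l}G^{\kappa/2}_{s_l}+G^{\kappa/2}_s\bigr)|f-\Gamma f|^\gamma(u)\\
&\le C\,\Gamma|f-\Gamma f|^\gamma\le Cs^{\gamma/2}\,\Gamma|\nabla f|^\gamma\le Cs^{\gamma/2}P_{k,N}|\nabla f|^\gamma(u).
\end{align*}
Hence $\|f_l(X_l)-f_k(X_k)\|_\gamma\le C\sqrt{s_k}\|\nabla f\|_{L^\gamma(\mu)}$. Since $s_l\le(1-\eps/2)s_k$, iterating $k\mapsto l$ until $N$ is reached gives a geometric series, and \eqref{AVGEQ} follows.
\end{proof}

\subsection{Gaussian concentration -- Upper bound}\label{SUP}
We use the following theorem of Liu \cite{Liu}. If $\mu$ satisfies a Poincar\'e inequality with constant $C_P$ for a Euclidean norm, then for that norm and every probability density $g$ with respect to $\mu$,
\begin{equation}\label{CHI}
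W_2^2(g\mu,\mu)\le2C_P\,\mu\bigl((g-1)^2\bigr).
\end{equation}
By Lemma \ref{AVG} this applies to the norm $|\cdot|_T$ with $C_P\le C$. Cutting a density at a fixed level in order to use a Poincar\'e inequality goes back to \cite{CG}. Here the cut is made dynamically, along the density martingale. The use of Girsanov's theorem is as in \cite{DGW}.

\begin{proof}[Proof of Theorem \ref{MTHM}]
\emph{Step 1: the case $M=1$ of \eqref{T2}.} Let $\nu=g\mu$ with $H=H(\nu|\mu)<\infty$. By truncation and lower semicontinuity of $W_2$, we may assume that $g$ is bounded away from $0$ and $\infty$. In the Brownian filtration $(\mathcal F_t)$, define
\[
Z_t=\E[g(X^\Delta_1)|\mathcal F_t],\qquad\tau=\inf\{t:Z_t\ge2\}\wedge1,\qquad\Q=Z_1\P,\qquad\Q'=Z_\tau\P .
\]
The martingale $Z$ is continuous and starts from $1$, so $0<Z_\tau\le2$. The measures $\Q$ and $\Q'$ agree on $\mathcal F_\tau$. The law of $X_1^\Delta$ is $\nu$ under $\Q$; call $\nu'$ its law under $\Q'$.

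Put $V=\E(Z_\tau-1)^2$. On $[0,2]$ we have $(z-1)^2\le1$ and $(z-1)^2\le4(z\log z-z+1)$. Moreover $\E[Z_\tau\log Z_\tau]\le H$. Therefore
\begin{equation}\label{V}
V\le1\wedge4H,\qquad\Q[\tau<1]=\Q'[\tau<1]=2\P[\tau<1]\le2V .
\end{equation}
The density of $\nu'$ with respect to $\mu$ is a conditional expectation of $Z_\tau$. So \eqref{CHI} gives
\begin{equation}\label{W1}
W_2(\nu',\mu)\le\sqrt{2C_PV}.
\end{equation}

By Girsanov's theorem there is an adapted process $\theta$ such that $\tilde W=W-\int_0^\cdot\theta_tdt$ is a $\Q$-Brownian motion and $\E_\Q\int_0^1|\theta_t|^2dt=2H$. Set $U_t=Q_1^{-1/2}e^{(1-t)\cA}X^\Delta_t$, and let $b_t,\sigma_t$ be the frozen coefficients in \eqref{EUL}. Then
\[
U_1-U_\tau=\int_\tau^1Q_1^{-1/2}e^{(1-t)\cA}B\bigl(\sigma_t\theta_t\,dt+b_t\,dt+\sigma_t\,d\tilde W_t\bigr).
\]
With $L=L_0+\sqrt{d\lambda_0}$, inequality \eqref{CONTR}, It\^o's isometry and \eqref{V} give
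\[
\|U_1-U_\tau\|_{L^2(\Q)}\le\sqrt{2\lambda_0H}+L\sqrt{2V}.
\]
Under $\Q'$ the drift $\theta$ is switched off after $\tau$, and in the same way $\|U_1-U_\tau\|_{L^2(\Q')}\le L\sqrt{2V}$. Since $U_\tau$ has the same law under $\Q$ and $\Q'$, the triangle inequality yields
\[
W_2(\nu,\nu')\le\sqrt{2\lambda_0H}+2L\sqrt{2V}.
\]
Together with \eqref{V} and \eqref{W1}, this proves \eqref{T2} for $M=1$.

\emph{Step 2: tensorization.} We follow Marton \cite{Ma} and Talagrand \cite{Ta}. The function $\Psi(h)=(\sqrt{2\lambda_0h}+K\sqrt{h\wedge1})^2$ is concave. Disintegrate $\nu$ into its successive conditional laws $\nu_i(\cdot|z_1,\dots,z_{i-1})$, and couple each of them optimally with $\mu$. Step 1, Jensen's inequality and the chain rule for entropy give
\[
W_2^2(\nu,\mu^{\otimes M})\le\sum_{i=1}^M\int\Psi\bigl(H(\nu_i|\mu)\bigr)d\nu\le M\Psi(H/M).
\]
This is \eqref{T2}, and by scaling it holds for every $T$.

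\emph{Step 3: concentration.} Let $r'=r+K(r\wedge\sqrt M)$, and suppose that the event $\{F-\E F\ge r'\}$ has probability $e^{-H}>0$. Conditioning $\mu^{\otimes M}$ on this event gives a measure $\nu$ of relative entropy $H$. Hence
\[
r'\le W_2(\nu,\mu^{\otimes M})\le\sqrt{2\lambda_0H}+K\sqrt{H\wedge M}.
\]
As $\lambda_0\ge1$, this forces $H\ge r^2/(2\lambda_0)$. The same applies to $-F$, which proves (ii). For (iii), apply (ii) to $F=(M\Lambda_T)^{-1/2}\sum_if(Y^i)$, with $r\sqrt{M/\Lambda_T}$ in place of $r$.
\end{proof}

\subsection{Gaussian concentration -- Lower bound}

\begin{proof}[Proof of Proposition \ref{LOW}]
Let $\xi=f(X_T^\Delta)-\mu(f)$. By \A{G}, we have $\xi\ge\beta|X_T^\Delta|-C$ when $X_T^\Delta$ lies in the cone $\{\rho s:s\in S,\ \rho\ge\rho_0\}$. So \eqref{AR} gives $\P[\xi\ge r]\ge ce^{-Cr^2}$ for all $r\ge0$.

For $\lambda\ge0$, this implies $\E e^{\lambda\xi}\ge ce^{c\lambda^2}$. Since $e^y\ge1+y+y_+^2/2$, it also implies $\E e^{\lambda\xi}\ge1+c\lambda^2$. In the other direction, let $\nu$ be proportional to $e^{\lambda f}\mu$ and $H=H(\nu|\mu)$. By \eqref{T2},
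\[
\log\E e^{\lambda\xi}=\lambda\bigl(\nu(f)-\mu(f)\bigr)-H\le C\lambda\sqrt H-H\le C^2\lambda^2/4 .
\]
Thus $e^{c_1\lambda^2}\le\E e^{\lambda\xi}\le e^{C_1\lambda^2}$ for all $\lambda\ge0$. The Paley--Zygmund inequality for $\exp(\lambda ME_{MC})$ now gives
\[
\P\Bigl[E_{MC}(M,\Delta)\ge c_1\lambda-\frac{\log2}{M\lambda}\Bigr]\ge\frac14e^{-4C_1M\lambda^2}.
\]
It remains to take $\lambda=r/c_1+(c_1M)^{-1/2}$.
\end{proof}

\section{Derivation of the isoperimetric inequality}\label{ISO}

In this section we are in case (a), \A{BV} holds, $T=1$ and, after a translation, $x=0$. Let $g_s$ be the density of $\cN(0,sI)$ and $q_n=p_{0,n}(0,\cdot)$. We denote by $\E^{n,y}$ the expectation for the bridge, that is for the chain conditioned on $X_n=y$. We fix
\[
m=\lceil8/\kappa^2\rceil,\qquad D=\lceil2/\eta\rceil,\qquad h_0=(4mD+2)^{-D}.
\]

\subsection{The final speed of the bridge}
The key estimate says that a bridge ending at a distant point $y$ still moves at a speed of at least $c|y|$ when it arrives.

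\begin{PROP}\label{SPEED}
Let $j=1$, or $j=2m\ell$ with $\ell\ge1$ and $\ell\Delta\le h_0$. Put $s=j\Delta$. Then, for all $y\in\R^d$,
\begin{equation}\label{SP}
\E^{N,y}\exp\Bigl(-\frac{|y-X_{N-j}|^2}s\Bigr)\le C\exp(-cs|y|^2).
\end{equation}
\end{PROP}

Inserting time into a trajectory delays the rest of it. The cost of this delay is controlled by the next lemma, which is proved in Section \ref{TEC}.

\begin{LEMME}[Shift in time]\label{SHIFT}
Let $0\le i<j\le j+n\le N$ and $s=t_j-t_i$. Let $\eps>0$ be such that $\|a(t_{k+n},y)-a(t_k,y)\|\le\eps$ for all $y$ and $i\le k<j$. Then
\[
\log\frac{p_{i,j}(u,v)}{p_{i+n,j+n}(u,v)}\le C\eps\Bigl(1+s\eps^{-2/\eta}+\frac{|v-u|^2}s\Bigr).
\]
\end{LEMME}

The gain comes directly from \eqref{AR}. If $h=\ell\Delta$, $h\le t_j-t_i\le2h$ and $j+m\ell\le N$, then
\begin{equation}\label{GAIN}
\log\frac{p_{i,j+m\ell}(u,v')}{p_{i,j}(u,v)}\ge-C+\frac{\kappa|v-u|^2}{4h}-\frac{|v'-u|^2}{2\kappa mh}\ge-C+\frac{\kappa|v-u|^2}{8h}-\frac{|v'-v|^2}h .
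\end{equation}
For $1\le j\le n$, define the mean square speed over the last $j$ steps by
\[
e_j(n,y)=(j\Delta)^{-2}\,\E^{n,y}|y-X_{n-j}|^2 .
\]

\begin{LEMME}[Insertion of time]\label{INSERT}
Let $1\le\ell\le j\le n\le N-2m\ell$ and $h=\ell\Delta$. For all $y,z\in\R^d$,
\[
\log\frac{q_{n+2m\ell}(y)}{q_n(z)}\ge ch\,e_j(n,z)-C-Ch(j/\ell)^{2/\eta}-\frac{|y-z|^2}h .
\]
\end{LEMME}

\begin{proof}
Let $J=\lfloor j/\ell\rfloor$. Choose $n-j=n_0<\dots<n_J=n$ with $\ell\le n_k-n_{k-1}\le2\ell$. For $1\le k\le J$ set
\[
\xi_k=\frac{X_{n_k}-X_{n_{k-1}}}{\sqrt h},\qquad E_k=\E^{n,z}|\xi_k|^2,\qquad\eps_k=\frac1J+\sum_{r=n_{k-1}}^{n_k+m\ell-1}\sup_w\|a(t_{r+1},w)-a(t_r,w)\| .
\]
The $E_k$ are finite by \eqref{AR}. Each $r$ occurs in at most $m+2$ of the sums, so \A{BV} gives $\sum_k\eps_k\le1+(m+2)V_0$.

Fix $i\in\{1,\dots,J\}$. Write $q_{n+m\ell}(z)$ by the Chapman--Kolmogorov formula along the indices
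\[
n_0,\ \dots,\ n_{i-1},\ n_i+m\ell,\ \dots,\ n_J+m\ell,
\]
and compare it with the formula for $q_n(z)$ along $n_0,\dots,n_J$. The factors with $k<i$ are unchanged. To the factor $k=i$ we apply \eqref{GAIN} with $v'=v$. To the factors $k>i$ we apply Lemma \ref{SHIFT} with $\eps=\eps_k\ge1/J$. This gives
\[
\frac{q_{n+m\ell}(z)}{q_n(z)}\ge\E^{n,z}\exp\Bigl(-C+\frac\kappa8|\xi_i|^2-C\sum_{k>i}\eps_k\bigl(1+hJ^{2/\eta}+|\xi_k|^2\bigr)\Bigr).
\]
By Jensen's inequality, for every $i$,
\[
\frac\kappa8E_i\le U+C\sum_{k>i}\eps_kE_k,\qquad\text{where}\quad U=\log\frac{q_{n+m\ell}(z)}{q_n(z)}+C+ChJ^{2/\eta}.
\]
The case $i=J$ shows that $U\ge0$. Since $\sum\eps_k\le C$, the discrete Gronwall lemma, run backward from $i=J$, gives $\max_iE_i\le CU$. On the other hand,
\[
h\,e_j(n,z)=(\ell/j)^2\,\E^{n,z}\Bigl|\sum_k\xi_k\Bigr|^2\le\max_iE_i .
\]
Hence $U\ge ch\,e_j(n,z)$. Finally, apply \eqref{GAIN} to the last $\ell$ steps before $n+m\ell$ and integrate in the starting point of these steps. We get $q_{n+2m\ell}(y)\ge q_{n+m\ell}(z)\exp(-C-|y-z|^2/h)$, which completes the proof.
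\end{proof}

\begin{proof}[Proof of Proposition \ref{SPEED}]
\emph{Step 1: from one scale to a smaller one.} Let $\ell,j,n,h$ be as in Lemma \ref{INSERT}, and suppose that
\[
e_j(n,z)\ge\beta|z|^2-\Theta\quad\text{for all }z,\qquad\text{with }0<\beta\le1,\ \Theta\ge0 .
\]
Put $n'=n+2m\ell$, $s=2mh$ and $\Theta'=\Theta+h^{-1}+(j/\ell)^{2/\eta}$. We may assume $c\le1$ in Lemma \ref{INSERT}, so that $ch\beta\le1/h$. Using $|z|^2\ge|y|^2/2-|y-z|^2$, the lemma gives
\[
\frac{q_n(z)}{q_{n'}(y)}\,e^{-2|y-z|^2/h}\le\exp\bigl(-ch\beta|y|^2/2+Ch\Theta'\bigr).
\]
Under $\E^{n',y}$ the density of $X_n$ is $q_n(z)p_{n,n'}(z,y)/q_{n'}(y)$, and $\int p_{n,n'}(z,y)dz\le C_0$ by \eqref{AR}. We integrate, and then use Jensen's inequality with the power $1/(4m)$. With new constants,
\begin{equation}\label{REC}
\E^{n',y}e^{-|y-X_n|^2/s}\le\exp\bigl(-s(c\beta|y|^2-C\Theta')\bigr).
\end{equation}
By Jensen's inequality again, $e_{2m\ell}(n',y)\ge c\beta|y|^2-C\Theta'$ for all $y$.

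\emph{Step 2: the case $j=2m\ell$.} Let $h=\ell\Delta\le h_0$. For $1\le i\le D$ put $\ell_i=\lceil h^{i/D}/\Delta\rceil$. Then $h^{i/D}\le\ell_i\Delta\le2h^{i/D}$ and $\ell_D=\ell$. Define $n_D=N$ and $n_{i-1}=n_i-2m\ell_i$. The choice of $h_0$ ensures that $n_0\ge\ell_1$. Put $j_0=n_0$ and $j_i=2m\ell_i$ for $i\ge1$. For $1\le i\le D$ we have
\[
\ell_i\le j_{i-1}\le n_{i-1},\qquad(j_{i-1}/\ell_i)^{2/\eta}\le(4mh^{-1/D})^{2/\eta}\le C/h,\qquad(\ell_i\Delta)^{-1}\le1/h .
\]
To start, $e_{j_0}(n_0,z)=|z|^2/t_{n_0}^2\ge|z|^2$. We apply Step 1 successively to $(\ell_i,j_{i-1},n_{i-1})$ for $i=1,\dots,D$. As $D$ depends only on $\eta$, we keep $\beta\ge c$ and $\Theta'\le C/h$ throughout. The last application of \eqref{REC} is \eqref{SP}.

\emph{Step 3: the case $j=1$.} Let $j_*=2m$ if $\Delta\le h_0$, and $j_*=N$ otherwise. In both cases $j_*\le C$, and \eqref{SP} holds for $j_*$, by Step 2 or trivially. So the property
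\begin{equation}\label{Pi}
\E^{N,y}\exp\bigl(-\theta|y-X_i|^2/\Delta\bigr)\le C\exp(-c\Delta|y|^2)\qquad\text{for all }y
\end{equation}
holds for $i=N-j_*$ and $\theta=1/j_*$. If \eqref{Pi} holds for one $\theta>0$, it holds for every $\theta>0$, with constants depending on $\theta$, by monotonicity or Jensen's inequality. It thus suffices to pass from $i$ to $i+1$ when $N-j_*\le i\le N-2$.

Fix $u$, and put $\bar u=u+b(t_i,u)\Delta$, $\bar a=a(t_i,u)$ and $|z|_{\bar a}^2=\langle\bar a^{-1}z,z\rangle$. By \eqref{AR},
\[
c\,g_{\kappa\Delta}(y-w)\le p_{i+1,N}(w,y)\le C\Delta^{-d/2}.
\]
The lower bound, a Gaussian convolution and the inequality $\bar a+\kappa I\ge(1+\kappa^2)\bar a$ give
\[
p_{i,N}(u,y)\ge c\Delta^{-d/2}\exp\Bigl(-\frac{|y-\bar u|^2_{\bar a}}{2(1+\kappa^2)\Delta}\Bigr).
\]
The upper bound and another Gaussian convolution give
\[
\int p_{i,i+1}(u,w)\,e^{-|y-w|^2_{\bar a}/(\kappa^2\Delta)}\,p_{i+1,N}(w,y)\,dw\le C\Delta^{-d/2}\exp\Bigl(-\frac{|y-\bar u|^2_{\bar a}}{2(1+\kappa^2/2)\Delta}\Bigr).
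\]
Taking the ratio, and using $|z|^2_{\bar a}\le|z|^2/\kappa$ and $|\bar u-u|\le L_0\Delta$, we obtain
\[
\E^{N,y}\bigl[e^{-|y-X_{i+1}|^2/(\kappa^3\Delta)}\,\big|\,X_i=u\bigr]\le Ce^{-c|y-u|^2/\Delta}.
\]
So \eqref{Pi} passes from $i$ to $i+1$. After at most $j_*$ steps we reach $i=N-1$.
\end{proof}

\subsection{Proof of Theorem \ref{LSI}}
We first turn Proposition \ref{SPEED} into a functional inequality outside large balls. Inequalities of this kind are a known route to isoperimetry; see the $U$-bounds of \cite{IKZ}.

\begin{LEMME}\label{OUT}
There are constants $R_0\ge1$ and $C$ such that, for $R\ge R_0$ and every bounded Lipschitz $f\ge0$ that vanishes on $\cB(R)$,
\[
\mu(f)\le\frac CR\,\mu(|\nabla f|).
\]
\end{LEMME}

\begin{proof}
Let $K_1\ge1$ be a large constant, and let $R_0^2=2K_1/h_0$.

\emph{Case $R^2\Delta\le K_1$.} Take $\ell=\lceil K_1/(R^2\Delta)\rceil$, so that $K_1/R^2\le\ell\Delta\le2K_1/R^2\le h_0$. Put $k=N-2m\ell$ and $s=2m\ell\Delta$. Since $\kappa\le1/2$, \eqref{AR} gives
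\[
g_{\kappa s/2}(y-z)\le Cp_{k,N}(z,y)\,e^{-|y-z|^2/s}.
\]
With $f_k$ as in Lemma \ref{AVG}, Proposition \ref{SPEED} then yields
\[
\E f_k(X_k)\le C\int f(y)\,\E^{N,y}\bigl[e^{-|y-X_k|^2/s}\bigr]\mu(dy)\le Ce^{-cK_1}\mu(f)\le\tfrac12\mu(f)
\]
for $K_1$ large. By \eqref{AVGEQ} with $\gamma=1$, we conclude that $\frac12\mu(f)\le C\sqrt s\,\mu(|\nabla f|)$, and $\sqrt s\le C\sqrt{K_1}/R$.

\emph{Case $R^2\Delta>K_1$.} Let $\xi=(X_N-X_{N-1})/\sqrt\Delta$. Use \eqref{SP} with $j=1$ and Markov's inequality. For $|y|\ge R$ and $K_1$ large, the bridge gives probability at least $1/2$ to $\{|\xi|^2\ge c\Delta|y|^2/2\}$. Therefore
\[
cR\sqrt\Delta\,\mu(f)\le\E\bigl[|\xi|f(X_N)\bigr].
\]
For a standard Gaussian vector $\zeta$ and a bounded Lipschitz $\varphi\ge0$, we have
\[
\E[|\zeta|\varphi(\zeta)]\le C\,\E[\varphi(\zeta)+|\nabla\varphi(\zeta)|].
\]
This follows from $|t|\le1+t\tanh t$ and an integration by parts in each coordinate. Applied to the last step, conditionally on $X_{N-1}$, it gives
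\[
\E\bigl[|\xi|f(X_N)\bigr]\le C\mu(f)+C\sqrt\Delta\,\mu(|\nabla f|).
\]
Since $R\sqrt\Delta>\sqrt{K_1}$, the term $C\mu(f)$ is absorbed when $K_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LSI}]
Let $P=\mu^+(A)$ and $v=\mu(A)\wedge(1-\mu(A))$. We may assume $P<\infty$ and $v>0$. As $\mathcal I(\mu(A))\le Cv\sqrt{\log(1/v)}$, we must show that $P\ge cv\sqrt{\log(1/v)}$.

Let $E$ be $A$ or its complement, chosen so that $\mu(E)=v$. Since $P<\infty$, we have $\mu(\bar A)=\mu(A)$. From the functions $(1-\mathrm{dist}(\cdot,A)/r)_+$, or one minus these functions, we thus obtain Lipschitz functions $0\le\varphi_n\le1$ with
\[
\varphi_n\to\mathbf 1_E\ \text{ in }L^1(\mu),\qquad\limsup_n\mu(|\nabla\varphi_n|)\le P .
\]
Inequality \eqref{AVGEQ} with $k=0$ and $\gamma=1$ gives $v=\inf_{t\in\R}\mu|\mathbf 1_E-t|\le CP$. It therefore remains to treat small $v$. Put $R=\delta\sqrt{\log(1/v)}$, where $\delta>0$ is a constant chosen below, and assume $v$ so small that $R\ge R_0$.

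Multiply $\varphi_n$ by a $1$-Lipschitz cutoff equal to $0$ on $\cB(R)$ and to $1$ outside $\cB(R+1)$. Lemma \ref{OUT} gives in the limit
\begin{equation}\label{EXT}
\mu\bigl(E\setminus\cB(R+1)\bigr)\le\frac CR(P+v).
\end{equation}
Next let $E'=E\cap\cB(R+1)$, and let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $\cB(R+1)$ and to $0$ outside $\cB(R+2)$. On $\cB(R+2)$, \eqref{AR} gives $ce^{-CR^2}\le q_N\le C$. In particular the Lebesgue measure of $E'$ satisfies $|E'|\le Ce^{CR^2}v$. By H\"older's inequality and the Sobolev inequality $\|\psi\|_{d/(d-1)}\le C\|\nabla\psi\|_1$, applied to $\psi=\chi\varphi_n$,
\[
|E'|=\lim_n\int_{E'}\varphi_n\le C|E'|^{1/d}e^{CR^2}(P+v).
\]
Choose $\delta$ small enough that the resulting factor $e^{CR^2}$ below is at most $v^{-1/(2d)}$. Then
\[
\mu(E')\le Ce^{CR^2}v^{1/d}(P+v)\le Cv^{1/(2d)}(P+v)\le\frac CR(P+v).
\]
Adding \eqref{EXT}, we get $v\le\frac CR(P+v)$. Hence $P\ge cRv$ once $v$ is small enough, and the first inequality in \eqref{GI} is proved.

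The second one is a classical consequence. If $\mu^+(A)\ge c\,\mathcal I(\mu(A))$ for all Borel sets $A$, then $\Ent_\mu(f^2)\le2c^{-2}\mu(|\nabla f|^2)$; see \cite{BM,BL}.
\end{proof}

\subsection{Proof of Lemma \ref{SHIFT}}\label{TEC}
For $\eps>1$ the statement follows from \eqref{AR}. Assume $\eps\le1$ and put $h=\eps^{2/\eta}\le\eps^2$. We consider all subintervals of the given interval, and keep the notation $[i,j]$ for them. We write $s=t_j-t_i$, $\xi=(v-u)/\sqrt s$ and $p'_{i,j}=p_{i+n,j+n}$. For a small $\delta>0$, to be fixed below, set
\[
w_{i,j}=p_{i,j}\,\bigl(p_{i,j}/p'_{i,j}\bigr)^{\delta/\eps}.
\]
The Chapman--Kolmogorov formula and H\"older's inequality give
\begin{equation}\label{SUB}
w_{i,j}(u,v)\le\int w_{i,k}(u,z)\,w_{k,j}(z,v)\,dz,\qquad i<k<j .
\end{equation}

\emph{One step.} If $j=i+1$, both densities are Gaussian. Using $\sqrt\Delta|\xi|\le\eps|\xi|^2+\Delta/\eps$,
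\[
\log\frac{p_{i,j}}{p'_{i,j}}\le C\bigl(\eps(1+|\xi|^2)+\sqrt\Delta|\xi|+\Delta\bigr)\le C_1\eps\bigl(1+|\xi|^2+\Delta/h\bigr).
\]
If $C_1\delta\le\kappa/4$, then \eqref{AR} gives
\begin{equation}\label{ONE}
w_{i,i+1}(u,v)\le2^{d/2}C_0\,e^{1+\Delta/h}g_{2\Delta/\kappa}(v-u).
\end{equation}

\emph{Short times, near the diagonal.} Let $s\le h$, so that $\sqrt s\le s^{\eta/2}\le\eps$. The frozen densities $\tilde p_{i,j}$ and $\tilde p_{i+n,j+n}$ are Gaussian. Their means differ by at most $2L_0s$ and their covariances by at most $\eps s$. So they differ by at most $C\eps s^{-d/2}$, and \eqref{PAR} gives $|p_{i,j}-p'_{i,j}|\le C\eps s^{-d/2}$. Given $\rho>0$, the lower bound in \eqref{AR} then shows that $\log(p_{i,j}/p'_{i,j})\le C(\rho)\eps$ for $|\xi|\le\rho$. If $C(\rho)\delta\le1$, it follows that
\begin{equation}\label{NEAR}
w_{i,j}(u,v)\le e\,C_0\,g_{s/\kappa}(v-u)\le2^{d/2}e\,C_0\,g_{2s/\kappa}(v-u)\qquad\text{for }|\xi|\le\rho .
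\end{equation}

\emph{Short times, all points.} We now fix the constants, in the following order. First choose $C_2\ge1$ such that
\[
2^{d/2}e^2C_0\,g_{2s/\kappa}(z)\le C_2\,e^{-|z|/\sqrt s}g_{3s/\kappa}(z)\qquad\text{for all }s>0,\ z\in\R^d .
\]
Then choose $\rho$ such that $C_2\,e^{-(\sqrt{3/2}-1)\rho}\le1$. Finally choose $\delta$ so that the two conditions above hold. We claim that, for $s\le h$,
\begin{equation}\label{IND}
w_{i,j}(u,v)\le C_2\,e^{-|\xi|}g_{3s/\kappa}(v-u).
\end{equation}
We argue by induction on $j-i$. If $j-i=1$ or $|\xi|\le\rho$, the claim follows from \eqref{ONE} or \eqref{NEAR}. Otherwise, split the interval at an index $k$ into two pieces of lengths $s_1,s_2\le2s/3$. For every $z$,
\[
\frac{|z-u|}{\sqrt{s_1}}+\frac{|v-z|}{\sqrt{s_2}}\ge\sqrt{3/2}\,|\xi| .
\]
By \eqref{SUB} and the induction hypothesis, $w_{i,j}(u,v)\le C_2^2e^{-\sqrt{3/2}|\xi|}g_{3s/\kappa}(v-u)$. As $|\xi|>\rho$, this implies \eqref{IND}.

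\emph{Conclusion.} If $\Delta\le h$, cut the original interval into at most $1+2s/h$ pieces of length at most $h$, and use \eqref{IND} on each. If $\Delta>h$, use \eqref{ONE} on each of its $s/\Delta\le s/h$ steps. In both cases \eqref{SUB} gives
\[
w_{i,j}(u,v)\le e^{C(1+s/h)}g_{3s/\kappa}(v-u).
\]
Dividing by $p_{i,j}(u,v)\ge C_0^{-1}g_{\kappa s}(v-u)$, we obtain $\frac\delta\eps\log(p_{i,j}/p'_{i,j})\le C(1+s/h+|\xi|^2)$. This is the statement of the lemma. \qed

\section{Failure of the logarithmic Sobolev inequality}\label{CEX}

We prove Theorem \ref{SHARP} by forcing the bridge to slow down. The coefficient will be large only near a sequence of points that get closer and closer together, and its dependence on time will penalize any delay in reaching these points. Replacing $\omega$ by $\omega\wedge\frac12$, we may assume $\omega\le\frac12$. Let $\omega'$ be the right derivative of $\omega$. It is non increasing and $\omega'(0+)=\infty$.

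\subsection{A discrete action}
Fix an integer $D\ge1$. Choose rational numbers $1=s_0>s_1>\dots>s_D>s_{D+1}=0$ such that
\begin{equation}\label{SCALES}
s_{p+1}\le s_p/2,\qquad s_p\,\omega'(s_{p+1})\ge1,\qquad0\le p<D .
\end{equation}
Choose $N$ such that all the $Ns_p$ are integers. An index $i\in\{0,\dots,N-1\}$ is said to be in phase $p$ if $s_{p+1}<1-t_i\le s_p$, and we then put $\gamma_i=2^{-p/2}$. The sequence $(\gamma_i)$ is non increasing, and
\begin{equation}\label{SIZE}
\sum_{i<N}\gamma_i^2\ge N/2,\qquad\gamma_{N-1}^2=2^{-D}.
\end{equation}
We call the points $z_j=\sum_{i<j}\gamma_i$, $0\le j\le N$, the \emph{sites}. Define
\[
A_k(z_0)=1,\qquad A_k(z_j)=1-\omega\bigl((t_k-t_j)_+\bigr)\ \ (1\le j\le N),\qquad A_k=\tfrac15\ \text{ off the sites}.
\]
For a real sequence $\mathbf x=(x_k)_{0\le k\le N}$ with $x_0=0$ and $x_N=z_N$, let
\[
S(\mathbf x)=\sum_{k=0}^{N-1}\frac{(x_{k+1}-x_k)^2}{A_k(x_k)} .
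\]

\begin{LEMME}\label{MIN}
The sequence $\mathbf z=(z_k)$ is the unique minimizer of $S$, and $S(\mathbf z)=\sum_i\gamma_i^2$.
\end{LEMME}

\begin{proof}
Given $\mathbf x$, let $\tau_i$ be the first $k$ such that $x_k\in\{z_i,\dots,z_N\}$, and let $\delta_i=\tau_i-i$ be the delay. Then $\delta_0=0$ and $\delta_i\le N-i$. Call $i$ a \emph{record} if $x_{\tau_i}=z_i$. Both $0$ and $N$ are records. If $i<N$ is a record, then $\delta_{i+1}\ge\delta_i$. If it is not, then $\tau_{i+1}=\tau_i$, that is $\delta_{i+1}=\delta_i-1$.

Let $j<j'$ be consecutive records, so that $\tau_{j'}-\tau_j=1+\delta_{j+1}-\delta_j$. Let $k$ be the last index in $[\tau_j,\tau_{j'})$ at which $\mathbf x$ is on a site, say $x_k=z_{j''}$. Necessarily $j''\le j$. By the Cauchy--Schwarz inequality, the steps between $\tau_j$ and $\tau_{j'}$ contribute to $S$ at least
\[
\frac{Z^2}\Sigma\ge2\gamma_jZ-\gamma_j^2\Sigma,\qquad\text{where}\quad Z=z_{j'}-z_{j''},\quad\Sigma=A_k(z_{j''})+\frac{\delta_{j+1}-\delta_j}5 .
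\]
If $j''=j$, then $A_k(z_j)\le1-\omega(\Delta\delta_j^+)$. If $j''<j$, then $A_k(z_{j''})\le1$ and $Z\ge z_{j'}-z_j+\gamma_j$. In both cases the contribution is at least
\[
\gamma_j^2\Bigl(1+\omega(\Delta\delta_j^+)-\frac{\delta_{j+1}-\delta_j}5\Bigr)+2\sum_{j<i<j'}\gamma_i^2 .
\]
We sum over the records and use $\omega\le\frac12$ for the other indices:
\begin{equation}\label{EXC}
S(\mathbf x)-S(\mathbf z)\ge\sum_{i=0}^{N-1}\gamma_i^2\Bigl(\omega(\Delta\delta_i^+)-\tfrac15(\delta_{i+1}-\delta_i)^++\tfrac12(\delta_{i+1}-\delta_i)^-\Bigr).
\end{equation}

Decompose the right-hand side along the levels $n\in\mathbb Z$, by means of $I_i^n=\mathbf 1_{\delta_i\ge n}$. We have
\[
(\delta_{i+1}-\delta_i)^\pm=\sum_n(I^n_{i+1}-I^n_i)^\pm,\qquad\omega(\Delta\delta_i^+)=\sum_{n\ge1}\omega_nI_i^n,
\]
where $\omega_n=\omega(n\Delta)-\omega((n-1)\Delta)\ge\Delta\,\omega'(n\Delta)$.

For $n\le0$ we have $I_0^n=1$. Each upward jump of $I^n$, at an index $i'$, is paired with the preceding downward jump, at an index $i<i'$, and $\frac12\gamma_i^2>\frac15\gamma_{i'}^2$. So the level contributes a positive amount unless $I^n$ is constant.

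For $n\ge1$ we have $I_0^n=I_N^n=0$. An upward jump at $i$ and the next downward jump, at $i'>i$, contribute
\[
-\tfrac15\gamma_i^2+\tfrac12\gamma_{i'}^2+\omega_n\sum_{i<k\le i'}\gamma_k^2 .
\]
Let $p$ be the phase of $i$. If the phase of $i'$ is at most $p+1$, then $\frac12\gamma_{i'}^2\ge\frac14\gamma_i^2$. Otherwise $n\Delta\le\delta_{i'}\Delta\le1-t_{i'}\le s_{p+2}$, and the sum contains all the indices of phase $p+1$. There are at least $Ns_{p+1}/2$ of them, so by \eqref{SCALES} the last term is at least
\[
\omega'(s_{p+2})\,\frac{s_{p+1}}2\,\frac{\gamma_i^2}2\ge\frac14\gamma_i^2 .
\]
In both cases the contribution is positive.

Thus \eqref{EXC} is positive unless all the $\delta_i$ vanish. In that case every index is a record and $\mathbf x=\mathbf z$.
\end{proof}

\subsection{Proof of Theorem \ref{SHARP}}
\emph{Part (i).} Fix a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Start from $a_0(t,y)=\frac15+\frac45\chi(y)$. Given $a_{D-1}$, take $N=N_D$ and the sites associated above with $D$, and put
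\[
a_D(t,y)=a_{D-1}(t,y)+\sum_{j=1}^N\Bigl(\tfrac45-\omega\bigl((t-t_j)_+\bigr)\Bigr)\chi(y-Rz_j).
\]
Here $R=R_D$ is large enough for the new bumps to be disjoint from each other and from the earlier ones. Each $a_D$ takes its values in $[1/5,1]$ and has time modulus $\omega$, and its space derivatives are bounded independently of $D$.

Consider the scheme with coefficient $a_D$ and $N$ steps. We let $R\to\infty$, everything else being fixed. The estimates below are uniform in $y\in[Rz_N-1,Rz_N+1]$. Given $X_N=y$, the vector $(X_k/R)_{0<k<N}$ has a density proportional to
\[
\prod_{k<N}a_D(t_k,Rx_k)^{-1/2}\exp\Bigl(-\frac{NR^2}2S_R(\mathbf x)\Bigr),\qquad S_R(\mathbf x)=\sum_{k<N}\frac{(x_{k+1}-x_k)^2}{a_D(t_k,Rx_k)},
\]
with $x_0=0$ and $x_N=y/R$. The action $S_R$ has three properties.
\begin{itemize}
\item It is uniformly coercive: $S_R(\mathbf x)\ge\sum_k(x_{k+1}-x_k)^2$.
\item If $\mathbf x^R\to\mathbf x$, then $\liminf S_R(\mathbf x^R)\ge S(\mathbf x)$, because $\limsup a_D(t_k,Rx^R_k)\le A_k(x_k)$.
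\item If $|x_k-z_k|\le1/(2R)$ for $0<k<N$, then $S_R(\mathbf x)=S(\mathbf z)+O(1/R)$.
\end{itemize}
By the first two properties and Lemma \ref{MIN}, for every neighborhood of $\mathbf z$ there is $\eps>0$ such that $S_R\ge S(\mathbf z)+\eps$ outside it for large $R$. Laplace's method then shows that, under the bridge, $X_k/R\to z_k$ in $L^1$, and that $-\log q_N(y)=(1+o(1))NR^2S(\mathbf z)/2$. Moreover
\[
\frac{q_N'(y)}{q_N(y)}=-N\,\E^{N,y}\Bigl[\frac{y-X_{N-1}}{a_D(t_{N-1},X_{N-1})}\Bigr].
\]
In view of \eqref{SIZE}, we obtain
\[
-\log q_N(y)\ge\bigl(\tfrac14+o(1)\bigr)N^2R^2,\qquad\Bigl|\frac{q_N'(y)}{q_N(y)}\Bigr|\le(5+o(1))NR\,2^{-D/2}.
\]
Let $\psi$ be a translate to $Rz_N$ of a fixed smooth function supported in $(-1,1)$, with $\int\psi^2=1$. For $f_D=\psi/\sqrt{q_N}$,
\[
\frac{\Ent_\mu(f_D^2)}{\mu(f_D'^2)}=\frac{\int\psi^2\log\psi^2-\int\psi^2\log q_N}{\int\bigl(\psi'-\psi q_N'/(2q_N)\bigr)^2}\ge(1+o(1))\frac{2^D}{25}.
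\]
We fix $R_D$ so large that this ratio exceeds $2^D/26$.

Let $a=\lim_Da_D$. It coincides with $a_D$ for $|y|\le R_{D+1}-1$. With $N_D$ steps, the schemes for $a$ and $a_D$ therefore agree with a probability tending to $1$ as $R_{D+1}\to\infty$. The functions $f_D$ and $f_D'$ are bounded. So, if $R_{D+1}$ is also chosen large enough in terms of $f_D$, the above ratio exceeds $2^D/27$ for the coefficient $a$ and $N=N_D$. This proves (i).

\emph{Part (ii).} We use the second component as a clock. Take $a_D$, $N$ and $f_D$ as above, for instance with $\omega(t)=\sqrt t\wedge\frac12$. Let $\hat X$ be the corresponding one-dimensional scheme started from $0$. A smooth partition of unity in time provides a smooth $\hat a:\R^2\to[1/5,1]$, with bounded derivatives, such that
\[
\hat a(t,\cdot)=a_D(t_k,\cdot)\quad\text{for }|t-t_k|\le\Delta/4,\qquad|\partial_y\hat a|\le\|\chi'\|_\infty .
\]
For $V>0$, consider the kinetic scheme with
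\[
a(y_1,y_2)=\hat a(y_2/V,\,y_1-V),\qquad\sigma=\sqrt a,\qquad x=(V,0).
\]
For large $V$, this coefficient is Lipschitz with constant $L_0=1+\|\chi'\|_\infty$.

On the event $\{\int_0^1|\hat X_t|dt\le V\Delta/4\}$, an induction on $k$ shows that the first component equals $V+\hat X$ on $[0,t_k]$, and that the second component at time $t_k$ lies within $V\Delta/4$ of $Vt_k$. The probability of this event tends to $1$ as $V\to\infty$. The test function $f_D(y_1-V)$ then gives $\alpha_{LS}(\mu)\ge2^D/27$ for large $V$. Since $D$ is arbitrary, the proof is complete. \qed

\end{document}
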